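\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Real}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Discontinuities of Derivatives of Computable Functions]{Genericity and the Discontinuities of Derivatives of Computable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We show that a subset of $[0,1]^d$ is the set of discontinuities of the derivative of a computable function if and only if it is $\Sigma^0_2$ relative to the halting set and contains no 1-generic point. In particular, there is a single such derivative that is continuous exactly at the 1-generic points. We also determine which functions arise as the oscillation of such a derivative. Both characterizations hold for derivatives of every order and for polynomial time computable functions, and the first extends to functions that are not differentiable.
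\end{abstract}

\maketitle

\section{Introduction}

Many theorems of analysis say that a function behaves well outside a small set. For computable functions, the points of good behavior often form a class that is familiar from computability theory. When small means null, one obtains notions of algorithmic randomness, see Brattka, Miller, and Nies~\cite{BMN} and, for several variables, Galicki and Turetsky~\cite{GT}. When small means meager, one obtains notions of genericity. Classically, the sets of discontinuities of derivatives are precisely the meager $F_\sigma$ sets, see Bruckner and Leonard~\cite[p.~27]{BL}. Kuyper and Terwijn found the following effective counterpart.

\begin{thm}{\rm (Kuyper and Terwijn \cite{KT})}\label{thm-KT}
The 1-generic reals are exactly the points of $[0,1]$ at which the derivatives of all differentiable computable functions are continuous.
\end{thm}

They proved the same for higher derivatives, and for polynomial time computable functions. In a related direction, the 1-generics are the points of continuity of the Turing jump~\cite[Lemma~9.3]{BBP}, and Brattka~\cite{Brattka} studied them as the points of continuity of limit computable functions, also on computable metric spaces.

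Theorem~\ref{thm-KT} describes the union of all the sets of discontinuities, whereas the classical theorem describes the sets themselves. Our main result closes this gap, in every dimension. It also removes the hypothesis of differentiability. Call a point \emph{regular} for a continuous function $f$ if the Dini derivatives of $f$ and $-f$ in the coordinate directions agree there with the Clarke derivatives (Definition~\ref{def-regular}). For differentiable $f$, the regular points are the points of continuity of~$f'$.

\begin{thm}\label{thm-main}
Let $d,n\geq 1$ and $A\subseteq[0,1]^d$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is a $\Sigma^{0,\emptyset'}_2$ class that contains no 1-generic point,
\item $A$ is the set of discontinuities of $f^{(n)}$ for some $n$ times differentiable computable function $f:[0,1]^d\to\Real$,
\item the same as {\rm (ii)}, with $f$ polynomial time computable and $f^{(n)}$ bounded,
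\item $A$ is the set of irregular points of some computable function $f:[0,1]^d\to\Real$.
\end{enumerate}
\end{thm}

The set of all points that are not 1-generic satisfies (i), by Lemma~\ref{lem-thin} below. Hence one function suffices in Theorem~\ref{thm-KT}.

\begin{cor}\label{cor-universal}
For all $d,n\geq1$ there is an $n$ times differentiable polynomial time computable $f:[0,1]^d\to\Real$ such that $f^{(n)}$ is bounded, and is continuous at $x$ if and only if $x$ is 1-generic.
\end{cor}

We obtain Theorem~\ref{thm-main} from a finer result, which prescribes the size of the discontinuity at every point. Call a set \emph{thin} if $[0,1]^d$ can be covered by a uniform sequence of $\Pi^0_1$ classes whose interiors all miss the set.

\begin{thm}\label{thm-osc}
Let $d,n\geq1$ and $u:[0,1]^d\to[0,\infty]$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item the sets $\{x: u(x)\geq q\}$ are $\Pi^{0,\emptyset'}_1$ and thin, uniformly in the rational $q>0$,
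\item there is an $n$ times differentiable computable $f:[0,1]^d\to\Real$ such that for every $x$ the oscillation of $f^{(n)}$ at $x$ equals $u(x)$.
\end{enumerate}
Moreover, in {\rm (ii)} one can take $f$ to be polynomial time computable.
\end{thm}

Theorem~\ref{thm-main} suggests that thinness could be replaced here by the condition that $u$ vanish at the 1-generic points. Proposition~\ref{prop-counter} shows that this is false.

Section~\ref{sec-thin} collects the facts we need about thin sets. The two directions of Theorem~\ref{thm-osc} are proven in sections~\ref{sec-nec} and~\ref{sec-cons}. Items (ii) and (iv) of Theorem~\ref{thm-main} are treated in sections~\ref{sec-sets} and~\ref{sec-arb}. In section~\ref{sec-baire} we solve the same problems for functions of effective Baire class~1, where $\emptyset''$ takes the place of $\emptyset'$. The statements about polynomial time are proven in section~\ref{sec-poly}.

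We use the following notation. The set of natural numbers is $\omega$, and $\emptyset'$ is the halting set. We fix $d,n\geq1$ and let $Q=[0,1]^d$, with the maximum norm. Interiors, neighborhoods and derivatives are taken relative to $Q$. The basic open sets are the nonempty intersections of $Q$ with open rational boxes. A $\Sigma^{0,X}_1$ class is the union of an $X$-c.e.\ family of basic open sets, a $\Pi^{0,X}_1$ class is the complement of such a class, and a $\Sigma^{0,X}_2$ class is the union of a uniform sequence of $\Pi^{0,X}_1$ classes. We omit $X$ when it is computable. For closed $V$ we write $\Bd(V)=V\setminus\Int(V)$.

A function $f$ is $n$ times differentiable if its partial derivatives of order less than $n$ exist and are totally differentiable everywhere, and $f^{(n)}$ is then the tuple of the partial derivatives $\partial^\alpha f$ of order $|\alpha|=n$. For $g:Q\to\Real$ we put
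\[
\osc(g,x)=\inf_{B\ni x}\diam g(B),\qquad
\osc(f^{(n)},x)=\max_{|\alpha|=n}\osc(\partial^\alpha f,x),
\]
where $B$ ranges over the basic open sets. The oscillation is $0$ exactly at the points of continuity. For background we refer to Downey and Hirschfeldt~\cite{DH} and Ko~\cite{Ko}.

\section{1-Genericity and thin sets}\label{sec-thin}

We use the topological definition of 1-genericity from \cite[Definition~2.4]{KT}.

\begin{defi}
A point $x\in Q$ is \emph{1-generic} if there is no $\Pi^0_1$ class $V$ with $x\in\Bd(V)$.
\end{defi}

By the Baire category theorem, the interiors of the members of a countable closed cover of $Q$ have dense union. Thin sets are the exceptional sets of the effective instances of this theorem.

\begin{defi}
A set $C\subseteq Q$ is \emph{thin} if there is a uniform sequence of $\Pi^0_1$ classes $V_0,V_1,\dots$ with union $Q$ such that $C\cap\Int(V_m)=\emptyset$ for all $m$. We call this sequence a \emph{witness} for $C$. An indexed family of sets is \emph{uniformly thin} if an index of a witness for each member can be computed from the index of that member.
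\end{defi}

\begin{lem}\label{lem-thin}
The following hold, and {\rm (ii)--(iv)} hold uniformly.
\begin{enumerate}[\rm (i)]
\item A thin set contains no 1-generic point.
\item If $V$ is a $\Pi^0_1$ class, then $\Bd(V)$ is a thin $\Pi^{0,\emptyset'}_1$ class.
\item A finite union of thin sets is thin.
\item Every thin set has an increasing witness.
\end{enumerate}
\end{lem}
\begin{proof}
Note that every $\Sigma^0_1$ class is, uniformly, the union of an increasing uniform sequence of $\Pi^0_1$ classes, namely of finite unions of closed rational boxes.

(i) A point of a thin set lies in some member $V_m$ of the witness, and hence in $\Bd(V_m)$.

(ii) Write $Q\setminus V=\bigcup_m K_m$ as above. Then $V,K_0,K_1,\dots$ is a witness for $\Bd(V)$. A basic open set is contained in $V$ if and only if it meets none of the basic open sets enumerated into $Q\setminus V$. Since $\emptyset'$ can decide this, $\Int(V)$ is a $\Sigma^{0,\emptyset'}_1$ class.

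(iii) If $(V_m)$ and $(V'_l)$ are witnesses for $C$ and $C'$, then the classes $V_m\cap V'_l$ form a witness for $C\cup C'$.

(iv) Let $(V_j)$ be a witness for $C$. Write $Q\setminus\bigcup_{i<j}V_i=\bigcup_m K_{j,m}$ as above, and let
\[
W_m=\bigcup_{j\leq m}(V_j\cap K_{j,m}).
\]
These $\Pi^0_1$ classes increase with $m$. They cover $Q$, as we see by considering for a given $x$ the least $j$ with $x\in V_j$. For fixed $m$ the closed sets $V_j\cap K_{j,m}$ are pairwise disjoint, so $\Int(W_m)$ is the union of their interiors. Hence it misses $C$.
\end{proof}

\section{Oscillation of derivatives}\label{sec-nec}

In this section we show that the conditions in Theorem~\ref{thm-osc} are necessary. As in \cite{KT}, a function $g:Q\to\Real$ is of \emph{effective Baire class~1} if $g^{-1}(U)$ is $\Sigma^0_2$ uniformly in the open rational interval $U$. The pointwise limit $g$ of a uniformly computable sequence $(g_m)$ has this property \cite[Proposition~3.3]{KT}, because $g^{-1}(U)$ is the union of the classes $\bigcap_{l\geq m}g_l^{-1}(K)$ over all $m$ and all closed rational intervals $K\subseteq U$. The next lemma is a quantitative form of \cite[Theorem~4.2]{KT}.

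\begin{lem}\label{lem-baire-thin}
If $g$ is of effective Baire class~1, then the sets $\{x:\osc(g,x)\geq q\}$ are thin, uniformly in the rational $q>0$.
\end{lem}
\begin{proof}
For each open rational interval $U$ of length $q/2$, write $g^{-1}(U)$ as a uniform union of $\Pi^0_1$ classes. Together these classes cover $Q$, and at an interior point of any of them the oscillation of $g$ is at most $q/2$.
\end{proof}

Derivatives have an additional property: they actually attain the values that approximate them.

\begin{lem}\label{lem-diff}
Let $f:Q\to\Real$ be computable and $n$ times differentiable, and let $g=\partial^\alpha f$ with $|\alpha|=n$. Then $g$ is the pointwise limit of a uniformly computable sequence $(g_m)$ such that for all $x$ and $m$ there is a $\xi\in Q$ with $|\xi-x|\leq2^{-m}$ and $g_m(x)=g(\xi)$.
\end{lem}
\begin{proof}
Let $s=2^{-m}/n$, and let $\Delta_i$ be the difference operator $\Delta_i f(y)=f(y+se_i)-f(y)$, where $e_i$ is the $i$th unit vector. Put
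\[
g_m(x)=s^{-n}\big(\Delta_1^{\alpha_1}\cdots\Delta_d^{\alpha_d}f\big)\big((1-2^{-m})x\big).
\]
This only involves values of $f$ in the cube $(1-2^{-m})x+[0,2^{-m}]^d$, which lies in $Q$ and contains $x$. Applying the mean value theorem $n$ times gives a point $\xi$ of this cube with $g_m(x)=g(\xi)$. By Taylor's theorem with the Peano remainder, $f$ differs on the cube by $o(s^n)$ from its Taylor polynomial of degree $n$ at $x$. The operator $s^{-n}\Delta_1^{\alpha_1}\cdots\Delta_d^{\alpha_d}$ maps this polynomial to the constant $g(x)$. Hence $g_m(x)\to g(x)$.
\end{proof}

\begin{thm}\label{thm-nec}
Let $f:Q\to\Real$ be computable and $n$ times differentiable. Then the sets $\{x:\osc(f^{(n)},x)\geq q\}$ are $\Pi^{0,\emptyset'}_1$ and thin, uniformly in the rational $q>0$.
\end{thm}
\begin{proof}
Both properties are preserved by finite unions, so it is enough to consider one partial derivative $g=\partial^\alpha f$ of order $n$. Thinness follows from Lemmas~\ref{lem-baire-thin} and~\ref{lem-diff}.

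Let $B$ be a basic open set, and consider the numbers $g_m(y)$, where $y\in Q$ is rational and $\{z\in Q:|z-y|\leq2^{-m}\}\subseteq B$. By Lemma~\ref{lem-diff} they belong to $g(B)$. They are dense in $g(B)$, because the $g_m$ are continuous and converge pointwise to $g$. Therefore ``$\diam g(B)\leq p$'' is a $\Pi^0_1$ property of $B$ and the rational $p$. The set $\{x:\osc(g,x)<q\}$ is the union of all $B$ that have this property for some $p<q$, so it is $\Sigma^{0,\emptyset'}_1$ uniformly in $q$.
\end{proof}

\section{Derivatives with prescribed oscillation}\label{sec-cons}

We now turn to the converse. We first choose the places where the derivative will oscillate, and then build the function. A \emph{dyadic cube of level $m$} is one of the closed cubes of side $2^{-m}$ in the usual subdivision of $Q$. The following lemma is a variant of the result of Le Roux and Ziegler \cite[Proposition~3.9]{LRZ} that $\Pi^{0,\emptyset'}_1$ classes are the sets of accumulation points of computable sequences.

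\begin{lem}\label{lem-cubes}
Given a $\Pi^{0,\emptyset'}_1$ class $C$, we can uniformly enumerate a set $\mathcal F$ of dyadic cubes such that every dyadic cube that meets $C$ is in $\mathcal F$, and every $x\notin C$ has a neighborhood that meets only finitely many members of $\mathcal F$.
\end{lem}
\begin{proof}
Let $O_0,O_1,\dots$ list the basic open sets. There is a computable relation $R$ such that $Q\setminus C$ is the union of those $O_i$ for which $\exists a\,\forall s\,R(i,a,s)$. Enumerate a cube $I$ of level $m$ into $\mathcal F$ if for all $i,a\leq m$ with $I\subseteq O_i$ there is an $s$ such that $R(i,a,s)$ fails. This happens whenever $I$ meets $C$.

If $x\notin C$, choose $i$ and $a$ with $x\in O_i$ and $\forall s\,R(i,a,s)$, and a neighborhood $N$ of $x$ whose closure lies in $O_i$. Every cube of sufficiently high level that meets $N$ is contained in $O_i$, and so is never enumerated.
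\end{proof}

\begin{lem}\label{lem-weights}
Let $u$ satisfy condition {\rm (i)} of Theorem~\ref{thm-osc}. Then there is a computable sequence of open rational cubes $B_k\subseteq(0,1)^d$ and rational weights $w_k\geq0$ such that for all $x\in Q$ and $q>0$:
\begin{enumerate}[\rm (a)]
\item $x\in B_k$ for only finitely many $k$ with $w_k>q$,
\item if $u(x)<q$, then some neighborhood of $x$ meets $B_k$ for only finitely many $k$ with $w_k>q$,
\item if $u(x)>q$, then every neighborhood of $x$ contains $B_k$ for infinitely many $k$ with $w_k>q$.
\end{enumerate}
\end{lem}
\begin{proof}
For rational $p>0$, let $C_p=\{x:u(x)\geq p\}$ and let $\mathcal F_p$ be the set given by Lemma~\ref{lem-cubes} for $C_p$. By Lemma~\ref{lem-thin} there are increasing witnesses $(V_{j,m})_{m\in\omega}$ for the sets $C_{2^{-j}}$, uniformly in $j$. For $w>0$ let $j(w)$ be the least $j\in\omega$ with $2^{-j}\leq w$. Finally, let $G_m=\{i2^{-m}:1\leq i\leq4^m\}$.

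A \emph{request of level $m$} is a pair $(I,w)$, where $I$ is a dyadic cube of level $m$ and $w\in G_m$. There are finitely many requests of each level. Let $I^*$ be the set of points of $Q$ at distance less than $2^{-m}$ from $I$. We say that the request is
\begin{itemize}
\item \emph{placed} if the $\Sigma^0_1$ class $I^*\setminus V_{j(w),m}$ is nonempty, in which case we effectively assign to it an open rational cube $B\subseteq(0,1)^d$ inside this class,
\item \emph{confirmed} if $I\in\mathcal F_p$ for all $p\in G_m$ with $p\leq w$.
\end{itemize}
Both properties are c.e. Let $(B_k,w_k)$ list the pairs $(B,w)$, one for each request that is both placed and confirmed. We pad the list with cubes of weight $0$ to make it infinite.

(a) If $w>q$ then $j(w)\leq j(q)$. For all large $m$ we have $x\in V_{j,m}$ for every $j\leq j(q)$, and then no cube assigned to a request of level $m$ and weight $w>q$ contains $x$. Note that this argument applies to all placed requests, confirmed or not.

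(b) Choose a dyadic rational $p$ with $u(x)<p<q$, and $\varepsilon>0$ such that the ball of radius $2\varepsilon$ around $x$ meets only finitely many members of $\mathcal F_p$. Let $m$ be so large that $p\in G_m$ and $2^{-m}<\varepsilon$. Suppose that a confirmed request $(I,w)$ of level $m$ with $w>q$ is assigned a cube that meets the ball of radius $\varepsilon$ around $x$. Then $I\in\mathcal F_p$, and $I$ meets the ball of radius $2\varepsilon$. So there are only finitely many such requests altogether.

(c) Choose a dyadic rational $w$ with $q<w<u(x)$. For every large $m$ we have $w\in G_m$; let $I$ be a cube of level $m$ that contains $x$. The request $(I,w)$ is confirmed, because $x\in C_p$ for all $p\leq w$. It is placed, because $I^*$ is a neighborhood of $x$ and $x\notin\Int(V_{j(w),m})$. Its cube lies within distance $2^{1-m}$ of $x$.
\end{proof}

The cubes $B_k$ may overlap, so adding a bump of height $w_k$ on each $B_k$ could create too much oscillation. We therefore write the derivative as an integral of layers indexed by $t>0$, each with values in $[0,1]$. A cube of weight $w$ overwrites the layers $t\leq w$. In this way all cubes of weight at most $q$ together change the derivative by at most $q$.

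\begin{thm}\label{thm-cons}
Let $u$ satisfy condition {\rm (i)} of Theorem~\ref{thm-osc}. Then there is an $n$ times differentiable computable function $f:Q\to\Real$ with $\osc(f^{(n)},x)=u(x)$ for all $x\in Q$. If $u$ is bounded, then so is $f^{(n)}$.
\end{thm}
\begin{proof}
Take $(B_k,w_k)$ from Lemma~\ref{lem-weights}, and let $B_k$ have center $c_k$ and radius $2r_k$. We write points as $x=(x_1,x')$, where $x'=(x_2,\dots,x_d)$ is absent if $d=1$.

\medskip
\textit{Construction.}
Fix a piecewise polynomial $C^n$ function $\phi:\Real\to[0,1]$, with rational coefficients and breakpoints, that is $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$. For a rational $\delta_k>0$, to be chosen below, let
\[
\beta_k^\pm(x)=\phi\Big(\frac{x_1-c_{k,1}}{\delta_k}\mp1\Big)\prod_{i=2}^d\phi\Big(\frac{x_i-c_{k,i}}{r_k}\Big).
\]
Then $\beta_k^+\beta_k^-=0$, and both functions vanish outside the box
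\[
S_k=\{x:|x_1-c_{k,1}|\leq2\delta_k,\ |x'-c_k'|\leq r_k\}.
\]
Define $\theta_k:(0,\infty)\times Q\to[0,1]$ by $\theta_0=0$ and
\[
\theta_{k+1}(t,x)=\begin{cases}
\big(1-\beta_k^+(x)-\beta_k^-(x)\big)\,\theta_k(t,x)+\beta_k^+(x)&\text{if }t\leq w_k\\
\theta_k(t,x)&\text{if }t>w_k.
\end{cases}
\]
For $q\geq0$ let
\[
\rho_k^q(x)=\int_q^\infty\theta_k(t,x)\,dt,\qquad g_k=\rho^0_k,\qquad h_k=g_{k+1}-g_k.
\]
As a function of $t$, $\theta_k$ is a step function that can only jump at $w_0,\dots,w_{k-1}$ and vanishes beyond their maximum. So $\rho_k^q$ is a piecewise polynomial $C^n$ function, which we can compute explicitly if $q$ is rational. We have
\begin{equation}\label{eq-h}
h_k=w_k\beta_k^+-(\beta_k^++\beta_k^-)(g_k-\rho_k^{w_k}).
\end{equation}

Differentiating \eqref{eq-h} with respect to $x_2,\dots,x_d$ produces no factor $1/\delta_k$. Hence, before choosing $\delta_k$, we can compute an integer $M_k\geq\max(1,w_k)$ that bounds the absolute values of $h_k$ and of its partial derivatives of order at most $n$ in these variables, whatever $\delta_k$ is. We also take $M_k$ to be a Lipschitz constant for $\rho_k^{w_k}$. Now choose $\delta_k$ such that
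\begin{equation}\label{eq-delta}
4M_k\delta_k\leq2^{-k}r_k,\qquad\text{and}\qquad\delta_k\leq\delta_{k-1}/8\quad\text{if }k>0.
\end{equation}
In particular $S_k\subseteq B_k$, and $S_k$ has distance at least $r_k$ from the complement of $B_k$. Finally, writing $Jh(x)=\int_0^{x_1}h(s,x')\,ds$, we let
\[
f=\sum_{k=0}^\infty J^nh_k.
\]

\medskip
\textit{Verification.}
\textit{Step 1: the $g_k$ converge pointwise.}
Suppose that $y\notin B_l$ for all $l\geq k$ with $w_l>q$. Then $\theta_l(t,y)=\theta_k(t,y)$ for all $t>q$ and $l\geq k$, and therefore
\begin{equation}\label{eq-trap}
\rho_k^q(y)\leq g_l(y)\leq\rho_k^q(y)+q\qquad\text{for all }l\geq k.
\end{equation}
By (a), there is such a $k$ for every $y$ and every $q>0$. So $g(y)=\lim_lg_l(y)$ exists, and it satisfies the bounds in \eqref{eq-trap} as well.

\medskip
\textit{Step 2: $\osc(g,x)=u(x)$.}
If $u(x)<q$, then by (b) there is a single $k$ such that \eqref{eq-trap} holds for all $y$ in a neighborhood of $x$. Since $\rho_k^q$ is continuous, $\osc(g,x)\leq q$.

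For the other inequality, fix $k$. On the line $x'=c_k'$, each of $\beta_k^+$ and $\beta_k^-$ equals $1$ on a segment of length $\delta_k$. The boxes $S_l$ with $l>k$ cover a part of this line of length at most $\sum_{l>k}4\delta_l\leq\frac47\delta_k$. So there are points $y^+,y^-\in S_k$ on the line, with $\beta_k^+(y^+)=\beta_k^-(y^-)=1$, that lie in no $S_l$ with $l>k$. At these points $g=g_{k+1}$, so
\[
g(y^+)-g(y^-)=w_k+\rho_k^{w_k}(y^+)-\rho_k^{w_k}(y^-)\geq w_k-4M_k\delta_k\geq w_k-2^{-k}.
\]
Thus $\diam g(B_k)\geq w_k-2^{-k}$. If $u(x)>q>0$, it follows from (c) that $\osc(g,x)\geq q$.

\medskip
\textit{Step 3: the partial derivatives other than $\partial_1^nf$.}
Let $\alpha=(\alpha_1,\alpha')$ with $|\alpha|\leq n$ and $\alpha_1<n$. The function $\partial^{(0,\alpha')}h_k$ is bounded by $M_k$ and vanishes outside $S_k$, so
\begin{equation}\label{eq-small}
\big|\partial^\alpha J^nh_k\big|=\big|J^{n-\alpha_1}\partial^{(0,\alpha')}h_k\big|\leq4M_k\delta_k\leq2^{-k}.
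\end{equation}
The case $\alpha=0$ shows that $f$ is well defined and computable. By uniform convergence, all these derivatives $\partial^\alpha f$ exist, are continuous, and can be calculated term by term.

\medskip
\textit{Step 4: $\partial_1^nf=g$.}
By Step~3, $F=\partial_1^{n-1}f$ is the uniform limit of the functions $F_k=Jg_k$. Fix $x\in Q$ and $q>0$. By (a) we can choose $k$ such that $2^{1-k}\leq q$ and such that $x\notin B_l$ for every $l$ in $L=\{l\geq k:w_l>q\}$. From stage $k$ on, the layers $t>q$ change only at stages $l\in L$, only on $S_l$, and only if $t\leq w_l$. Hence for all $m\geq k$ and $z\in Q$,
\begin{equation}\label{eq-tail}
|g_m(z)-g_k(z)|\leq q+\sum_{l\in L}w_l\mathbf 1_{S_l}(z).
\end{equation}
Let $y=x+se_1\in Q$ with $s\neq0$. If $l\in L$ and $S_l$ meets the segment from $x$ to $y$, then $|s|\geq r_l$. So the integral of $w_l\mathbf 1_{S_l}$ over this segment is at most $4w_l\delta_l\leq2^{-l}r_l\leq2^{-l}|s|$. Integrating \eqref{eq-tail} over the segment and letting $m\to\infty$, we obtain
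\[
\left|\frac{F(y)-F(x)}{s}-\frac{F_k(y)-F_k(x)}{s}\right|\leq q+2^{1-k}\leq2q.
\]
As $s\to0$ the second quotient tends to $g_k(x)$, and $|g_k(x)-g(x)|\leq q$ by \eqref{eq-trap}. Since $q$ was arbitrary, $\partial_1F(x)=g(x)$.

\medskip
A function whose first order partial derivatives exist everywhere, and are continuous with at most one exception, is totally differentiable. So by Steps 3 and~4, $f$ is $n$ times differentiable, and all components of $f^{(n)}$ other than $g$ are continuous. Step~2 now gives $\osc(f^{(n)},x)=u(x)$. If $u$ is bounded, then $f^{(n)}$ is locally bounded, and hence bounded by compactness.
\end{proof}

\section{Sets of discontinuities}\label{sec-sets}

We can now prove the equivalence of (i) and (ii) in Theorem~\ref{thm-main}.

\begin{thm}\label{thm-sets}
A set $A\subseteq Q$ is the set of discontinuities of $f^{(n)}$ for some $n$ times differentiable computable $f$ if and only if $A$ is a $\Sigma^{0,\emptyset'}_2$ class without 1-generic points. In that case $f^{(n)}$ can be taken to be bounded.
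\end{thm}
\begin{proof}
The set of discontinuities of $f^{(n)}$ is $\bigcup_j\{x:\osc(f^{(n)},x)\geq2^{-j}\}$, so one direction follows from Theorem~\ref{thm-nec} and Lemma~\ref{lem-thin}(i).

Conversely, let $A=\bigcup_iC_i$ with $C_i$ uniformly $\Pi^{0,\emptyset'}_1$, and let $V_0,V_1,\dots$ be an effective list of all $\Pi^0_1$ classes. By Lemma~\ref{lem-thin}(ii), the sets
\[
A_{\langle i,e\rangle}=C_i\cap\Bd(V_e)
\]
are uniformly $\Pi^{0,\emptyset'}_1$ and uniformly thin. If $A$ has no 1-generic points, their union is $A$. Let $u(x)=2^{-k}$ for the least $k$ with $x\in A_k$, and $u(x)=0$ if $x\notin A$. Then $\{x:u(x)\geq q\}$ is the union of the finitely many $A_k$ with $2^{-k}\geq q$. By Lemma~\ref{lem-thin}(iii) we can apply Theorem~\ref{thm-cons} to $u$, which gives the required $f$.
\end{proof}

By compactness, $\{x\}$ is a $\Sigma^{0,X}_2$ class if and only if $x$ is $X$-computable. This gives the following special case.

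\begin{cor}\label{cor-single}
There is a differentiable computable function whose derivative has $x$ as its only discontinuity if and only if $x$ is $\emptyset'$-computable and not 1-generic.
\end{cor}

For example, this applies to a noncomputable left-c.e.\ real $x\in(0,1)$, which lies on the boundary of the $\Pi^0_1$ class $[x,1]$. So the oracle $\emptyset'$ cannot be omitted from Theorem~\ref{thm-main}.

All of the above relativizes. With the oracle $\emptyset^{(k-1)}$ we obtain a differentiable $\emptyset^{(k-1)}$-computable function whose derivative is continuous exactly at the $k$-generic points. Every meager $F_\sigma$ set is a uniform union of nowhere dense $\Pi^{0,X}_1$ classes for some $X$, so the relativized theorem also contains the classical characterization.

Next we show that 1-genericity alone does not determine the possible oscillations.

\begin{prop}\label{prop-counter}
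There is a uniformly $\emptyset'$-computable sequence of computable reals $z_e\in[2^{-2e-2},2^{-2e-1}]$ such that for every $g:[0,1]\to\Real$ of effective Baire class~1 there is an $e$ with $\osc(g,z_e)<2^{-e}$.
\end{prop}
\begin{proof}
Let $(V^e_{j,m})_{j,m\in\omega}$, for $e\in\omega$, be an effective list of all uniform double sequences of $\Pi^0_1$ classes. To define $z_e$, let $I_0=[2^{-2e-2},2^{-2e-1}]$. Given $I_m$, search for a nondegenerate closed rational interval $I_{m+1}\subseteq I_m\setminus V^e_{e,m}$ of at most half the length. If every search succeeds, let $z_e$ be the common point of the intervals. If the search inside $I_m$ fails, let $z_e$ be the midpoint of $I_m$. In both cases $z_e$ is computable, and $\emptyset'$ computes it uniformly in $e$.

Given $g$, by Lemma~\ref{lem-baire-thin} there is an $e$ such that for every $j$ the sequence $(V^e_{j,m})_{m\in\omega}$ is a witness for $\{x:\osc(g,x)\geq2^{-j}\}$. As the classes $V^e_{e,m}$ cover $[0,1]$, the searches for this $e$ cannot all succeed. If the search inside $I_m$ fails, then the interior of $I_m$ lies in $V^e_{e,m}$. So $z_e\in\Int(V^e_{e,m})$, and $\osc(g,z_e)<2^{-e}$.
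\end{proof}

The set $\{0\}\cup\{z_e:e\in\omega\}$ is a $\Pi^{0,\emptyset'}_1$ class of computable, and hence not 1-generic, points. It is therefore the set of discontinuities of the derivative of a computable function, but its characteristic function is not the oscillation of such a derivative. The proposition also shows that thinness has to be uniform in Theorem~\ref{thm-osc}. Indeed, if $u(z_e)=2^{-e}$ and $u=0$ elsewhere, then the sets $\{x:u(x)\geq q\}$ are uniformly $\Pi^{0,\emptyset'}_1$, and each of them is thin, being a finite set of computable points.

\section{Functions that are not differentiable}\label{sec-arb}

Let $f:Q\to\Real$ be continuous and let $v\in\{\pm e_1,\dots,\pm e_d\}$. The upper Dini derivative and the Clarke derivative of $f$ at $x$ in the direction $v$ are
\[
D_v^+f(x)=\limsup_{t\downarrow0}\frac{f(x+tv)-f(x)}{t},\qquad
D_v^\circ f(x)=\limsup_{y\to x,\ t\downarrow0}\frac{f(y+tv)-f(y)}{t}.
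\]
Here all arguments of $f$ range over $Q$, we allow $y=x$, and the values may be infinite. The first is defined when $x+tv\in Q$ for small $t>0$, in which case we call $v$ \emph{admissible} at $x$. Clearly $D^+_vf(x)\leq D^\circ_vf(x)$.

\begin{defi}\label{def-regular}
A point $x$ is \emph{regular} for $f$ if $D_v^+f(x)=D_v^\circ f(x)$ and $D_v^+(-f)(x)=D_v^\circ(-f)(x)$ for all $v$ that are admissible at $x$. Otherwise $x$ is \emph{irregular}.
\end{defi}

Equality of these two derivatives is known as pseudo-regularity, and Giles and Sciffer~\cite{GS} showed that it holds on a comeager set for locally Lipschitz functions on separable Banach spaces. Recall also that $f$ is \emph{strictly differentiable} at $x$ if there is a linear map $\ell$ with $f(z)-f(y)-\ell(z-y)=o(|z-y|)$ as $y,z\to x$. The points at which a function is differentiable but not strictly differentiable form a meager set, see Zaj\'{\i}\v{c}ek~\cite{Zajicek}.

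\begin{lem}\label{lem-regular}
If the first order partial derivatives of $f$ exist and are finite at $x$, then $x$ is regular if and only if $f$ is strictly differentiable at $x$. If $f$ is differentiable on $Q$, then $x$ is regular if and only if $f'$ is continuous at $x$.
\end{lem}
\begin{proof}
For each $i$, at least one of $\pm e_i$ is admissible at $x$. So if the partial derivatives exist at $x$, regularity says that $(f(y+te_i)-f(y))/t\to\partial_if(x)$ as $y\to x$ and $t\to0$, for every $i$. Changing one coordinate at a time, we see that this is equivalent to strict differentiability. If $f$ is differentiable on $Q$, then each of these quotients is a value of $\partial_if$ between $y$ and $y+te_i$, and $\partial_if(y)$ is their limit as $t\to0$. So the condition is then equivalent to the continuity of every $\partial_if$ at $x$.
\end{proof}

\begin{thm}\label{thm-arb}
A set $A\subseteq Q$ is the set of irregular points of a computable function if and only if $A$ is a $\Sigma^{0,\emptyset'}_2$ class without 1-generic points.
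\end{thm}
\begin{proof}
Every such class occurs, by Theorem~\ref{thm-sets} with $n=1$ and Lemma~\ref{lem-regular}.

Conversely, let $f$ be computable and fix $v$. For rationals $p,q$ and $m\in\omega$, let $P_{p,m}$ be the set of $x\in Q$ such that $x+2^{-m}v\in Q$ and $f(x+tv)-f(x)\leq pt$ for all $t\in(0,2^{-m}]$, and let $R_q=\{x:D^\circ_vf(x)\geq q\}$. The set of $x$ at which $v$ is admissible and $D_v^+f(x)<D_v^\circ f(x)$ is
\begin{equation}\label{eq-irr}
\bigcup_{p<q}\ \bigcup_{m\in\omega}\,(P_{p,m}\cap R_q).
\end{equation}
By continuity we may restrict $t$ to the rationals, so $P_{p,m}$ is uniformly $\Pi^0_1$. The complement of $R_q$ is the union of the basic open sets $B$ for which there is a rational $p<q$ such that $f(y+tv)-f(y)\leq pt$ for all rational $y$ and $t>0$ with $y,y+tv\in B$. For given $B$ and $p$ this is a $\Pi^0_1$ condition, so $R_q$ is uniformly $\Pi^{0,\emptyset'}_1$. Thus \eqref{eq-irr} is a $\Sigma^{0,\emptyset'}_2$ class.

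At an interior point of $P_{p,m}$ we have $D_v^\circ f\leq p$. So $P_{p,m}\cap R_q\subseteq\Bd(P_{p,m})$ for $p<q$, and \eqref{eq-irr} contains no 1-generic point. The set of irregular points is the union of the finitely many sets \eqref{eq-irr} for $\pm f$ and all $v$.
\end{proof}

In particular we obtain a pointwise form of Theorem~\ref{thm-KT}, in which nothing is assumed about differentiability away from $x$.

\begin{cor}
A point $x\in Q$ is 1-generic if and only if every computable $f:Q\to\Real$ that has finite first order partial derivatives at $x$ is strictly differentiable at $x$.
\end{cor}
\begin{proof}
If $x$ is 1-generic, apply Theorem~\ref{thm-arb} and Lemma~\ref{lem-regular}. If $x\in\Bd(V)$ for a $\Pi^0_1$ class $V$, apply Theorem~\ref{thm-sets} to $\Bd(V)$ with $n=1$, and again Lemma~\ref{lem-regular}.
\end{proof}

\section{Effective Baire class 1 functions}\label{sec-baire}

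Classically, derivatives and functions of Baire class~1 have the same sets of discontinuities. Their effective versions both characterize 1-genericity~\cite{KT}. Nevertheless, the individual sets of discontinuities differ by a jump.

\begin{thm}\label{thm-baire}
A function $u:Q\to[0,\infty]$ is the oscillation of a function of effective Baire class~1 if and only if the sets $\{x:u(x)\geq q\}$ are $\Pi^{0,\emptyset''}_1$ and thin, uniformly in the rational $q>0$. The sets of discontinuities of such functions are exactly the $\Sigma^{0,\emptyset''}_2$ classes without 1-generic points.
\end{thm}
\begin{proof}
The second statement follows from the first as in the proof of Theorem~\ref{thm-sets}.

Let $g$ be of effective Baire class~1. Thinness is Lemma~\ref{lem-baire-thin}. By compactness, it is a $\Pi^0_1$ condition that a $\Pi^0_1$ class meets a closed rational box. So it is a $\Sigma^0_2$ condition that a $\Sigma^0_2$ class meets a basic open set $B$. For $p\geq0$ we have $\diam g(B)>p$ if and only if there are two open rational intervals at distance more than $p$ whose preimages both meet $B$. So $\emptyset''$ decides this, and we conclude as in Theorem~\ref{thm-nec}.

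For the converse we return to the proof of Lemma~\ref{lem-weights}. The placed requests are still c.e. By Lemma~\ref{lem-cubes} relative to $\emptyset'$, the confirmed requests are c.e.\ in $\emptyset'$. For each placed request, with cube $B$ and weight $w$, effectively choose pairwise disjoint open rational cubes $B^0,B^1,\ldots\subseteq B$. List all the pairs $(B^s,w)$, padded as before, in a computable sequence $(B_k,w_k)$. This sequence satisfies (a). Let $E$ be the set of $k$ such that $B_k$ is the cube $B^s$ of a request that is confirmed exactly at stage $s$ of the $\emptyset'$-enumeration. Then $E\leq_T\emptyset'$. If we change $w_k$ to $0$ for $k\notin E$, the sequence satisfies (a), (b) and (c).

For $X\subseteq\omega$, let $\theta_k^X$ and $g_k^X$ be the functions from the proof of Theorem~\ref{thm-cons}, with the weights outside $X$ changed to $0$. We choose $M_k$ and $\delta_k$ computably so that they work for all the finitely many values of $X\cap\{0,\dots,k\}$. Then the $\beta_k^\pm$ do not depend on $X$. By Steps 1 and~2 of that proof, $g=\lim_kg_k^E$ exists and has oscillation $u$.

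Let $(E_s)$ be a computable approximation to $E$. Given $x$ and $q>0$, use (a) for the unchanged weights to find $k$ such that $x\notin B_l$ for all $l\geq k$ with $w_l>q$. If $s\geq k$ and $E_s$ agrees with $E$ below $k$, then $\theta_s^{E_s}(t,x)=\theta_k^E(t,x)=\theta^E_l(t,x)$ for all $t>q$ and $l\geq k$. Hence $|g_s^{E_s}(x)-g(x)|\leq q$. So $g$ is the pointwise limit of the uniformly computable functions $g_s^{E_s}$.
\end{proof}

For example, $x=\sum_{k\in\emptyset''}2\cdot3^{-k-1}$ is not 1-generic, since it lies in the middle thirds Cantor set. It is the only discontinuity of some function of effective Baire class~1. By Corollary~\ref{cor-single}, no derivative of a computable function has this property.

\section{Polynomial time computable functions}\label{sec-poly}

A function $f:Q\to\Real$ is polynomial time computable if an oracle machine with access to approximations of $x$ finds $f(x)$ to within $2^{-m}$ in time polynomial in $m$, see Ko~\cite{Ko}. As in \cite[section~8]{KT}, we achieve this by making a term of the series very small if it takes long to find. The next theorem completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-osc}.

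\begin{thm}
The function $f$ in Theorem~\ref{thm-cons}, and hence in Theorem~\ref{thm-sets}, can be taken to be polynomial time computable.
\end{thm}
\begin{proof}
The functions $\beta_k^\pm$, $g_k$, $\rho_k^{w_k}$ and $f_k=J^ng_k=\sum_{l<k}J^nh_l$ are rational polynomials on each cell of a rational rectangular grid. We code such a function by listing the grid and, for each cell, all coefficients up to the degree. Since $d$ is fixed, sums, products, the operator $J$, and values at rational points can be computed from these codes in polynomial time.

Let a machine carry out the construction while counting its steps on a separate tape. At stage $k$ it first writes down $c_k$, $r_k$, $w_k$, $M_k$ and codes for $f_k$, $g_k$ and $\rho_k^{w_k}$. It then finds an $N$ such that $4M_k\leq2^N$ and such that \eqref{eq-delta} holds whenever $\delta_k\leq4^{-N}$, and waits for $N$ steps. Let $T_k\geq N$ be the total number of steps taken up to this moment. The machine sets $\delta_k=4^{-T_k}$ and moves on to the next stage. The $T_k$ are strictly increasing, and \eqref{eq-small} gives $|J^nh_k|\leq4M_k\delta_k\leq2^{-T_k}$.

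To approximate $f(x)$ to within $2^{-m}$, run the machine for $m+2$ steps. If $T_0>m+2$, then $|f|\leq2^{-m-2}$ and we output $0$. Otherwise let $k$ be greatest with $T_k\leq m+2$. Then
\[
|f-f_{k+1}|\leq\sum_{l>k}2^{-T_l}\leq2^{-m-2}.
\]
The data of stage $k$ and the number $\delta_k$ have size $O(m)$. By \eqref{eq-h}, a fixed number of the operations above turns them into a code for $f_{k+1}=f_k+J^nh_k$. The first order partial derivatives of $f_{k+1}$ are bounded by $2+2^m$: for $\partial_1f_{k+1}$ in the case $n=1$ we use $0\leq g_{k+1}\leq\max_{l\leq k}w_l\leq2^m$, and otherwise we use \eqref{eq-small}. It is therefore enough to evaluate $f_{k+1}$ at a dyadic point of $Q$ within $2^{-2m-4}/d$ of $x$. All of this takes time polynomial in $m$.
\end{proof}

\end{document}
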